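# Sharp dimension-free error rates for the Benjamini–Hochberg and Simes procedures under arbitrary Gaussian dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lei conjectured that the worst-case false discovery rate (FDR) of the Benjamini–Hochberg procedure for correlated Gaussian tests is asymptotic to $q\sqrt{\log(1/q)/\pi}$ for one-sided tests, and to half of this for two-sided tests. The best known general upper bound has order $q\log(1/q)$. We prove the conjectured bound, with both constants, for every dimension, mean and covariance, at all but a vanishing fraction of the levels near $q$. Our theorem allows arbitrary non-null variances. In that generality exceptional levels do occur: the worst case at a prescribed level is asymptotic to $q\log(1/q)$. We also prove that the Simes test has size at most $\alpha+O(\alpha^{5/4})$, uniformly over all dimensions and Gaussian correlation matrices.

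## 1. Introduction

Tian, Chen, Katsevich, Goeman and Ramdas [14] study simultaneous inference by closed testing. They calibrate generalized-mean local tests under Gaussian equicorrelation and leave open tight calibration under arbitrary Gaussian correlation. We address this calibration problem for the Simes local test and for the Benjamini–Hochberg (BH) procedure.

BH at level $q$ [1] rejects the $R$ smallest of $m$ p-values, where $R=\max\{k:P_{(k)}\le qk/m\}$ and $\max\emptyset=0$. The fraction of rejections that are true nulls is the FDP (zero if $R=0$), and its mean is $\mathrm{FDR}(q)$. The Simes test [12] rejects the global null when $R>0$.

### Setting

Let $G$ be standard Gaussian in $\mathbb R^d$, with law $\gamma$. Write $\phi,\Phi$ for the standard normal density and distribution function, and $\bar\Phi=1-\Phi$. For $s\in\{1,2\}$, an *$s$-sided model* consists of p-values $P_1,\dots,P_m\in(0,1]$ that are functions of $G$, and a set $I_0$ of true nulls, such that:

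* **(N)** For each $i\in I_0$ there is a unit vector $v_i$ such that, with $\xi_i=\langle v_i,G\rangle$, we have $P_i\ge\bar\Phi(\xi_i)$ if $s=1$ and $P_i\ge2\bar\Phi(|\xi_i|)$ if $s=2$.
* **(C)** Each $Y_j=-\log P_j$ is a convex function of $G$.

Since $-\log\bar\Phi$ is increasing and convex, this covers one- and two-sided z-tests on any Gaussian vector whose null coordinates have variance one. Singular covariances and composite one-sided nulls are allowed. We call such a z-test model *standard* if all its variances equal one. Put

$$\mathcal L_s(q)=\frac1s\sqrt{\frac{\log(1/q)}{\pi}} .$$

### Previous results

Both procedures are valid under independence and under suitable positive dependence [1, 2, 11, 12]. Arbitrary dependence can cost a factor of order $\log m$, and never more [2].

Dobriban [4] showed that BH can exceed its level for two-sided Gaussian tests. Lei [8] constructed standard models with $\mathrm{FDR}(q)\ge(1-o(1))\,q\mathcal L_s(q)$ as $q\to0$. He proved this sharp for one-factor models and conjectured that it is sharp for all standard models. Wei [15] extended sharpness to a fixed or slowly growing number of factors.

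For unrestricted covariance, the best dimension-free bounds are also Wei's. The Simes size is at most $e\alpha$ for two-sided tests and $2e\alpha$ for one-sided tests, which gives $\mathrm{FDR}(q)=O(q\log(1/q))$.

For *fixed* $m$, the worst-case Simes size is $(1+o(1))\alpha$ in the one-sided case (Lyu and Wang [9]). In the two-sided case it equals $\alpha$ for $\alpha$ below a cutoff depending on $m$ (Zhang [16]).

### New results

**Theorem 1 (BH at most levels).** For every $\varepsilon>0$ there are $C$ and $q_0>0$ such that the following hold for $q\le q_0$ and $s\in\{1,2\}$.

(a) Let $Q\in[q/e,q]$ be a random level, independent of the data, such that $\log Q$ has a density bounded by $1/\eta$. In every $s$-sided model,
$$\mathbb E\,\frac{\mathrm{FDR}(Q)}{Q}\le(1+\varepsilon)\mathcal L_s(q)+\frac{C(\log\log(1/q))^2}{\eta}.$$

(b) In every $s$-sided model, $\mathrm{FDR}(q')\le(1+\varepsilon)\,q'\mathcal L_s(q)$ for all $q'\in[q/e,q]$ outside a set of Lebesgue measure at most
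$$Cq\,\frac{(\log\log(1/q))^2}{\sqrt{\log(1/q)}}.$$

(c) Some standard $s$-sided model has $\mathrm{FDR}(q')\ge(1-\varepsilon)\,q'\mathcal L_s(q)$ for all $q'\in[q/e,q]$.

In particular, Lei's conjecture holds after arbitrarily slight averaging over the level. For each fixed $\delta\in(0,1/2)$,
$$\sup_{\text{standard models}}\ \frac1{\delta q}\int_{(1-\delta)q}^{q}\frac{\mathrm{FDR}(q')}{q'}\,dq'\ \sim\ \mathcal L_s(q)\qquad(q\to0).$$

**Theorem 2 (Simes).** There is a universal constant $C$ such that, under the global null and (N), the level-$\alpha$ Simes test rejects with probability at most $\alpha+C\alpha^{5/4}$.

Independence gives exactly $\alpha$, so the leading term is sharp. Closed testing can err only if the local test of $I_0$ rejects. Hence the Hommel and Hochberg procedures, and the Simes-based simultaneous FDP bounds of [6], have error probability at most $\alpha+C\alpha^{5/4}$ under every Gaussian dependence, in every dimension.

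**Theorem 3 (BH at a prescribed level).** Under (N) alone, $\mathrm{FDR}(q)\le q\log(1/q)+Cq$ with $C$ universal. For $s=1,2$ there are jointly Gaussian z-test models, with unit null variances and small non-null variances, in which $\mathrm{FDR}(q)\ge(1-o(1))\,q\log(1/q)$.

Thus the exceptional set in Theorem 1(b) cannot be removed under its hypotheses.

Two questions remain open: Lei's conjecture at a prescribed level for standard models, and the exact two-sided Simes inequality. Theorem 3 shows that a proof of the first must use the non-null variances. Our results are asymptotic in the level, and the constants $C$ are not optimized.

**Method.** The event that BH has not stopped by a given threshold is not convex. After a slight smoothing, however, moving one of its points a little toward another changes the required level very little. The Ehrhard–Borell inequality, which holds for arbitrary Borel sets, then controls how this event depends on one null statistic. Hypercontractivity shows that each null matters only over a limited range of thresholds, and this removes the dependence on $m$.

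## 2. Preliminaries

In Sections 2–5, $q$ is sufficiently small, and we may assume $d\ge2$. Put
$$u=\log(1/q),\qquad L=\bar\Phi^{-1}(q),\qquad \ell(x)=-\log(s\bar\Phi(x)).$$
Then $L\le\sqrt{2u}$ and $L^2\sim2u$. The function $\ell$ is increasing and convex, with $x\le\ell'(x)\le x+1$ for $x\ge0$. Its inverse $x(\cdot)$ is concave, and $x(u)\ge L$.

For $i\in I_0$, let $Y_i^\circ=\ell(\xi_i)$ if $s=1$ and $Y_i^\circ=\ell(|\xi_i|)$ if $s=2$. This is a convex function of $G$, and $Y_i\le Y_i^\circ$. Sums over $i$ run over $I_0$.

### Thresholds and ramps

Let $N(b)=m^{-1}\#\{j:Y_j\ge b\}$ and
$$\tau(U)=\inf\{b:e^bN(b)\ge e^U\}.$$
BH at level $e^{-U}$ rejects exactly the $j$ with $Y_j\ge\tau(U)$. If $\tau=\tau(U)$ is finite, then $e^\tau N(\tau)=e^U$ and $U\le\tau\le U+\log m$.

For a mesh $h\in(0,1)$, put
$$b_n=u+nh,\qquad n(b)=\lfloor(b-u)/h\rfloor,\qquad \bar n=\lceil(1+\log m)/h\rceil.$$
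Define
$$g_\zeta(w)=\min\{1,(w+\zeta)_+/\zeta\},\qquad f_{i,n}=e^{b_n}g_h(Y_i^\circ-b_n).$$
Note that $\int g_h(w)e^{-w}dw\le e^h$. For $U\in[u,u+1]$, the FDP at level $e^{-U}$ satisfies
$$e^U\,\mathrm{FDP}\le\min\Big\{e^{u+1},\ \frac{e^h}{m}\sum_if_{i,n(\tau)}\Big\}.\tag{1}$$
Terms indexed by an infinite stopping time are zero.

For $0<\lambda\le1/2$ and $V\ge0$,
$$g_\zeta\big((1-\lambda)w+\lambda w'\big)\le g_\zeta(w+2\lambda V)+\min\Big\{1,\frac{2\lambda}\zeta(w'+\zeta-V)_+\Big\}.\tag{2}$$
Indeed, $(1-\lambda)w+\lambda w'+\zeta=(1-\lambda)[w+\zeta+\frac\lambda{1-\lambda}(w'+\zeta)]$, and the positive part of this is at most $(w+\zeta+2\lambda V)_++2\lambda(w'+\zeta-V)_+$.

### Two Gaussian inequalities

**Ehrhard–Borell** [3, 5]. Let $0<\lambda<1$, and let $A,B,C$ be Borel sets with $(1-\lambda)A+\lambda B\subset C$. If $\gamma(A)\ge\Phi(a)$ and $\gamma(B)\ge\Phi(a')$, then $\gamma(C)\ge\Phi((1-\lambda)a+\lambda a')$.

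**Hypercontractivity** [10]. Let $T_\rho f(z)=\mathbb Ef(\rho z+\sqrt{1-\rho^2}\,G)$ with $0<\rho<1$. If $r>1$ and $p=1+(r-1)/\rho^2$, then $\|T_\rho f\|_{L^p(\gamma)}\le\|f\|_{L^r(\gamma)}$.

For a unit vector $v$, let $\gamma_{v,x}$ be the law of $G$ given $\langle v,G\rangle=x$. We also write $\gamma_{v,x}(\psi)$ for $\int\psi\,d\gamma_{v,x}$. Ehrhard–Borell applies to these slices, as subsets of $v^\perp$. In particular, for symmetric convex $B$, the number $\gamma_{v,x}(B)$ is nonincreasing in $|x|$, and so $\gamma_{v,0}(B)\ge\gamma(B)$.

Given $z,z'\in\mathbb R^d$, write $z_\lambda=(1-\lambda)z+\lambda z'$.

**Lemma 1.** Let $0<\lambda<1$ and $y=(1-\lambda)x+\lambda x'$. Let $K$ be a Borel set with $\gamma_{v,x'}(K)\ge\Phi(-a)$. Let $\psi:\mathbb R^d\to[0,1]$ be Borel, and suppose that for some $\delta\ge0$,
$$\psi(z_\lambda)\le\psi(z)+\delta\qquad(z\in\mathbb R^d,\ z'\in K).$$
Then
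$$\gamma_{v,y}(\psi)-\gamma_{v,x}(\psi)\le\delta+\lambda\chi,\qquad
\chi=\begin{cases}\Phi(a),&a\le0,\\ \frac12+\phi(0)a,&a\ge0.\end{cases}$$
If $a,\omega\ge0$ and $\gamma_{v,x}(\psi<1)\le\Phi(-\omega)$, one may take $\chi=\phi(\omega)a$.

*Proof.* Fix $c\in[0,1)$ and write $\gamma_{v,x}(\psi\le c)=\Phi(t)$. Below, the case $t=-\infty$ is trivial and $t=\infty$ follows by a limit. Since $(1-\lambda)\{\psi\le c\}+\lambda K\subset\{\psi\le c+\delta\}$,
$$\gamma_{v,y}(\psi>c+\delta)-\gamma_{v,x}(\psi>c)\le\Phi(t)-\Phi((1-\lambda)t-\lambda a).$$
We claim that the right side is at most $\lambda\chi$.

If $a\le0$, it is nonpositive for $t\le-a$. For $t>-a$, concavity of $\Phi$ on $[0,\infty)$ bounds it by $\lambda(\Phi(t)-\Phi(-a))\le\lambda\Phi(a)$. If $a>0$, use the case $a=0$ and $\phi\le\phi(0)$. If $a\ge0$ and $t\le-\omega$, it is at most $\Phi(t)-\Phi(t-\lambda a)\le\lambda a\phi(\omega)$.

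Integrating over $c$ finishes the proof. ∎

The next lemma is a form of the summation by parts used in [2].

**Lemma 2.** Let $I$ be a finite interval of nonnegative integers and let $\psi_n:\mathbb R^d\to[0,1]$ be Borel. Let $g\ge0$ vanish below $-2$, with $\int g(w)e^{-w}dw<\infty$. For each $w$, put
$$x_n=x(b_n+w),\qquad D_n=\gamma_{v,x_n}(\psi_n)-\gamma_{v,x_{n+1}}(\psi_n).$$
Then
$$\sum_{n\in I}\mathbb E\big[e^{b_n}g(\ell(\langle v,G\rangle)-b_n)(\psi_n-\psi_{n-1})\big]\le\frac1s\int g(w)e^{-w}\Big(1+\sum_{n:\,n,n+1\in I}D_n\Big)dw.$$

*Proof.* The variable $\ell(\langle v,G\rangle)$ has density $e^{-b}/s$ on $(-\log s,\infty)$. So the left side equals $s^{-1}\int g(w)e^{-w}\sum_{n\in I}\gamma_{v,x_n}(\psi_n-\psi_{n-1})\,dw$. Regroup the sum. ∎

Each $f_{i,n}$ is a sum of $s$ weights of this form, with $v=v_i$ if $s=1$ and $v=\pm v_i$ if $s=2$.

## 3. Each null matters over a limited range of thresholds

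For $b\ge3$, define
$$H_{i,b}=e^b\big(\ell(|\xi_i|)-b+2\big)_+,\qquad\nu_{i,b}(B)=\mathbb E[H_{i,b}\mathbf 1_B].$$
The function $H_{i,b}$ is even and convex in $G$, and $f_{i,n}\le H_{i,b_n}$. For symmetric $B$,
$$\nu_{i,b}(B)=\frac2s\int_{-2}^\infty(w+2)e^{-w}\gamma_{v_i,x(b+w)}(B)\,dw.\tag{3}$$
So $\nu_{i,b}$ has total mass $2e^2/s\le15$. If $B$ is also convex, then $\nu_{i,b}(B)$ is nonincreasing in $b$.

For intervals $J_i\subset[3,\infty)$, put
$$S^J=\sup_b\frac1m\sum_i\mathbf 1\{b\in J_i\}H_{i,b}.$$
Write $S$ when every $J_i=[3,\infty)$. The following is Wei's maximal inequality and proof [15], with time windows added.

**Lemma 3.** Let $B$ be symmetric and convex, $\Lambda>0$, and $E=\{S^J>\Lambda\}$. Then
$$\Lambda\gamma(B\cap E)\le\frac1m\sum_{i:J_i\ne\emptyset}\ \sup_{b,b'\in J_i}\big[\nu_{i,b}(B)-\nu_{i,b'}(B\setminus E)\big].$$
In particular, $\gamma(S>\Lambda)\le15/\Lambda$.

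*Proof.* Take times $c_1<\dots<c_k$. Let $B_l$ be the part of $B$ on which the sum defining $S^J$ is at most $\Lambda$ at $c_1,\dots,c_l$, with $B_0=B$. These sets are symmetric and convex, and they contain $B\setminus E$. Splitting by the first exceedance gives
$$\Lambda\gamma(B\setminus B_k)\le\frac1m\sum_i\sum_{l:c_l\in J_i}\big[\nu_{i,c_l}(B_{l-1})-\nu_{i,c_l}(B_l)\big].$$
Since $\nu_{i,c_{l+1}}(B_l)\le\nu_{i,c_l}(B_l)$, each inner sum telescopes to at most the stated supremum. Let the times increase to a countable dense set containing the finite endpoints of the $J_i$. ∎

Fix $\varepsilon\in(0,1/20]$. We use two choices of parameters, the first for any $\beta\in[L^{1/3},L]$. The last five columns appear only in the proof of Lemma 4.

| Case | $A$ | $\theta$ | $M$ | $c_1$ | $c_2$ | $\rho$ | $r$ | $a$ |
|---|---|---|---|---|---|---|---|---|
| I | $e^{\beta^2/2}$ | $e^{-\varepsilon^3\beta^2}$ | $(1+\varepsilon)^4L/\beta$ | $1+\varepsilon$ | $1+\varepsilon$ | $\frac{\beta}{(1+\varepsilon)L}$ | $1/\varepsilon$ | $0.4\varepsilon L$ |
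| II | $q^{-3/4}$ | $q^{1/3}$ | $161$ | $2$ | $10$ | $1/8$ | $2$ | $L$ |

**Lemma 4.** For $q$ small, depending only on $\varepsilon$, there are numbers $t_i\ge L$ with the following property. Let $S^-$ and $S^+$ be $S^J$ for the windows $\{b\ge u:x(b)<t_i\}$ and $\{b\ge u:x(b)>Mt_i\}$ respectively. Then
$$\mathbb E\big(\min\{S^-,e^{u+1}\}-A\big)_++\mathbb E\min\{S^+,e^{u+1}\}\le\begin{cases}1&\text{in case I},\\ q^{1/4}&\text{in case II}.\end{cases}$$

*Proof.* The set $B=\{S\le A\}$ is symmetric and convex, and $\gamma(B^c)\le15/A$. Each $\xi_i$ is bounded on $B$, so $\nu_{i,b}(B^c)$ increases continuously to $2e^2/s$. Let $\hat b_i$ be the least $b\ge u$ with $\nu_{i,b}(B^c)\ge\theta$, and put $t_i=x(\hat b_i)$.

*Early thresholds.* For $\Lambda\ge A$ we have $\{S^->\Lambda\}\subset B^c$. Lemma 3, applied with the whole space, gives $\gamma(S^->\Lambda)\le\theta/\Lambda$. The first expectation is therefore at most $\theta(u+1)$.

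*Late thresholds.* Put $w_0=2\log(1/\theta)$. In (3) for $\nu_{i,\hat b_i}(B^c)$, the range $w>w_0$ contributes at most $2(w_0+3)\theta^2\le\theta/2$. Also $x(\hat b_i+w_0)\le t_i+w_0/t_i\le c_1t_i$. Hence
$$\gamma_{v_i,x}(B^c)\ge\theta/30\qquad(x\ge c_1t_i).$$

Let $f=T_\rho\mathbf 1_{B^c}$ and $B'=\{f\le\theta/120\}$. The set $B'$ is symmetric, and it is convex by Ehrhard–Borell. Put $x_0=c_1t_i/\rho$. Then $\gamma_{v_i,x_0}(f)$ is the average of $\gamma_{v_i,x}(B^c)$ over $x\sim N(c_1t_i,1-\rho^2)$, so it is at least $\theta/60$. Since $f\le1$,
$$\gamma_{v_i,x_0}(B'^c)\ge\theta/120.\tag{4}$$

On the other hand, Markov's inequality and hypercontractivity give
$$\gamma(B'^c)\le\big[(120/\theta)(15/A)^{1/r}\big]^p,\qquad p=1+(r-1)/\rho^2.$$
In case I, the logarithm of the bracket is at most $-\frac12\varepsilon\beta^2(1-3\varepsilon^2)$, and $p\ge(1-\varepsilon)(1+\varepsilon)^2L^2/(\varepsilon\beta^2)$. Thus
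$$\gamma(B'^c)\le e^{-(1+\varepsilon/2)L^2/2}\le q^{1+\varepsilon/3}.$$
In case II, the bracket is $O(q^{1/24})$ and $p=65$, so $\gamma(B'^c)\le q^2$. In both cases $\gamma_{v_i,0}(B')\ge\Phi(L)$.

Suppose that $\gamma_{v_i,c_2x_0}(B')\ge\Phi(-a)$. Ehrhard–Borell then gives
$$\gamma_{v_i,x_0}(B'^c)\le\bar\Phi\big((1-1/c_2)L-a/c_2\big).$$
This is at most $\bar\Phi(\varepsilon L/2)\le e^{-\varepsilon^2L^2/8}$ in case I, and equals $\bar\Phi(0.8L)=q^{0.64+o(1)}$ in case II. Both contradict (4). Hence $\gamma_{v_i,x}(B')\le\bar\Phi(a)$ for all $x\ge c_2x_0$.

If $x(b)>Mt_i$, then $x(b-2)\ge x(b)-1\ge c_2x_0$, so $\nu_{i,b}(B')\le15\bar\Phi(a)$. Lemma 3 gives $\gamma(B'\cap\{S^+>\Lambda\})\le15\bar\Phi(a)/\Lambda$. Integrating in $\Lambda$,
$$\mathbb E\min\{S^+,e^{u+1}\}\le e^{u+1}\gamma(B'^c)+O(u\bar\Phi(a)).$$
Together with $\theta(u+1)$, this is $o(1)$ in case I and $O(uq^{1/3})$ in case II. ∎

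## 4. Proof of Theorem 2

It suffices to treat small $\alpha=q$. Take $h=q^{1/3}$ and $\Lambda=e^{u-h}$, and put
$$H_n=\frac1m\sum_iH_{i,b_n},\qquad F_n=\frac1m\sum_if_{i,n}+hH_n,\qquad\psi_n=\mathbf 1\Big\{\max_{0\le k\le n}F_k\ge\Lambda\Big\},$$
with $\psi_{-1}=0$. By (1), a Simes rejection implies $\psi_{\bar n}=1$. Let $\pi=\mathbb E\psi_{\bar n}$.

Inequality (2) with $V=0$, the convexity of $H_n$, and the bound $F_n\le2H_n$ give, for $\lambda\le1/2$,
$$F_n(z_\lambda)\le F_n(z)-\lambda hH_n(z)+\frac{3\lambda}hS(z')\le\Big(1-\frac{\lambda h}2\Big)F_n(z)+\frac{3\lambda}hS(z').$$
Therefore $\psi_n(z_\lambda)\le\psi_n(z)$ whenever $z'\in K=\{S\le h^2\Lambda/6\}$. By Lemma 3,
$$\gamma_{v,0}(K^c)\le\gamma(K^c)=O(q^{1/3}).$$
Lemma 1, with $x'=0$ and $\delta=0$, now bounds the differences in Lemma 2:
$$D_n\le O(q^{1/3})\,\frac{x_{n+1}-x_n}{x_{n+1}}\le O(q^{1/3})\log\frac{x_{n+1}}{x_n}.$$

Use case II of Lemma 4, and call $i$ *active* at $n$ if $t_i\le x(b_n)\le161t_i$. Since $\log x(\cdot)$ is concave, the logarithms above sum to at most $\log(161t_i/(t_i-1))\le6$ over the active interval, for every $w\ge-2$.

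Consider $F_n$ at its first crossing of $\Lambda$. By Lemma 2, the active terms have expectation at most
$$(e^h+15h)\big(1+O(q^{1/3})\big)=1+O(q^{1/3}).$$
The inactive terms total at most $2(S^-+S^+)$. Truncating them at $\Lambda$ and applying Lemma 4, we obtain
$$\Lambda\pi\le1+O(q^{1/3})+2q^{-3/4}\pi+2q^{1/4}.$$
Hence $\pi\le q(1+O(q^{1/4}))$. ∎

## 5. Proof of Theorem 1(a) and (b)

Let $U=-\log Q\in[u,u+1]$ and $\tau=\tau(U)$. Note that $\eta\le1$. Take $h=\varepsilon\le1/20$ and $L'=(1+\varepsilon)^5L$. Implied constants depend only on $\varepsilon$. We prove
$$\mathbb E[e^U\mathrm{FDP}]\le e^{4\varepsilon}\,\frac{\phi(0)L'}s+O\Big(L^{2/3}+\frac{\log^2L}\eta\Big).\tag{5}$$
Since $\phi(0)L/s\le\mathcal L_s(q)$, this gives (a) after decreasing $\varepsilon$. For (b), apply (a) with $\varepsilon/2$ and with $\log Q$ uniform on the logarithms of the exceptional levels. Their measure $\eta$ must then be $O(\log^2L/L)$.

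### Step 1. Active thresholds

Choose $L^{1/3}=\beta_0<\dots<\beta_{\bar k}=L$ with $\beta_{k+1}\le(1+\varepsilon)\beta_k$ and $\bar k=O(\log L)$. Define the decreasing sets
$$K_n=\{\tau(u+1)\ge b_n\}\subset\mathbb R^d.$$
For $0\le k<\bar k$, *epoch $k$* is the interval of $n\in\{0,\dots,\bar n\}$ for which
$$2\bar\Phi(\beta_{k+1})\le\gamma(K_n)<2\bar\Phi(\beta_k).$$
The upper bound is omitted for $k=0$.

Let $t_{i,k}$ and $S_k^\pm$ come from case I of Lemma 4 with $\beta=\beta_k$, and put
$$T_i=\min_{k<\bar k}\,(1+\varepsilon)^4Lt_{i,k}/\beta_k.$$
Let $\mathcal A_i$ be the set of $n\ge2$ that lie in some epoch $k$ and satisfy $t_{i,k}\le x(b_n)\le T_i$. It meets each epoch in an interval. Put
$$Z_n=\frac1m\sum_i\mathbf 1\{n\in\mathcal A_i\}f_{i,n}.$$

We bound the expected contribution to (1) of the terms left out of $Z_n$. Since $\tau\le\tau(u+1)$, the event $n(\tau)\ge n$ implies $G\in K_n$.

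* The indices $n=0,1$ contribute $O(1)$.
* With probability at most $2q$, $n(\tau)$ is finite and lies in no epoch. This contributes $O(1)$.
* Terms with $x(b_n)>T_i$ total at most $\sum_kS_k^+$. They contribute $O(\bar k)$.
* In epoch $k$, terms with $x(b_n)<t_{i,k}$ total at most $S_k^-$. For $k\ge1$, the probability of stopping in that epoch is at most $2\bar\Phi(\beta_k)\le e^{-\beta_k^2/2}$, so Lemma 4 gives a contribution $O(1)$. For $k=0$ the contribution is $O(1+\mathbb E\min\{S,e^{\beta_0^2/2}\})=O(L^{2/3})$, by Lemma 3.

Therefore
$$\mathbb E[e^U\mathrm{FDP}]\le e^h\,\mathbb E\min\{Z_{n(\tau)},e^{u+1}\}+O(L^{2/3}).\tag{6}$$

For $n\in\mathcal A_i$ in epoch $k$, put
$$y_n=x(b_n),\quad\Delta_n=y_n-y_{n-1},\quad\lambda_n=\frac{\Delta_n}{y_n-L},\quad\kappa_n=\frac{\beta_{k+1}}{\sqrt{y_n^2-\beta_{k+1}^2}}.$$
Concavity of $x(\cdot)$ gives $\lambda_n\le1/n\le1/2$. It also gives $x_{n+1}-x_n\le\Delta_n$ and $x_{n+1}\ge y_n$ for every $w\ge-h$. So for any $x'\le L$,
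$$x_n=(1-\lambda)x_{n+1}+\lambda x'\quad\text{with}\quad\lambda=\frac{x_{n+1}-x_n}{x_{n+1}-x'}\le\lambda_n.\tag{7}$$

We claim that
$$\sum_{n\in\mathcal A_i}\lambda_n=O(\log L),\qquad\sum_{n\in\mathcal A_i}\kappa_n\Delta_n\le L'.\tag{8}$$
By the definition of $T_i$, an index $n\in\mathcal A_i$ in epoch $k$ satisfies $\beta_{k+1}/y_n\le L'/T_i$ and $y_n\ge T_i/(2L^{2/3})$.

For the first sum, use $\lambda_n\le\int_{y_{n-1}}^{y_n}dx/(x-L)$. If $T_i\le L^2$, then $x-L$ stays in $[h/(2L),L^2]$. If $T_i>L^2$, it stays in $[T_i/L,T_i]$. Both ranges give $O(\log L)$.

For the second sum, if $T_i\le3L/2$ it is at most $\int_L^{3L/2}L\,dx/\sqrt{x^2-L^2}<L$. Otherwise it is at most
$$\frac{L'(T_i-L)}{\sqrt{T_i^2-L'^2}}\le L',$$
because $L'^2\le2L^2\le2T_iL-L^2$.

### Step 2. Smoothing the stopping rule

Put $\zeta=L^{-3}$ and define
$$\bar N(b)=\frac1m\sum_{j=1}^mg_\zeta(Y_j-b),\qquad\sigma(U)=\inf\{b:e^b\bar N(b)\ge e^U\}.$$
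Since $N(b)\le\bar N(b)\le N(b-\zeta)$, we have $U\le\sigma(U)\le\tau(U)\le\sigma(U+\zeta)$. Write $\sigma=\sigma(U)$. We show that
$$\mathbb E\min\{Z_{n(\tau)},e^{u+1}\}\le e^{2h}\,\mathbb EZ_{n(\sigma)}+O(1/\eta).\tag{9}$$

To do so we bound the oscillations of $Z_n$, using the play operator of hysteresis theory [7]. Let $R_n$ be $\log Z_n$ clipped to $[0,u+1]$. Put $W_{-1}=0$ and
$$W_n=\operatorname{median}\{R_n-h,\ W_{n-1},\ R_n+h\}.$$
Then $W_n\in[0,u+1]$ and $|W_n-R_n|\le h$.

Let $\mathcal V=\sum_{n=0}^{\bar n}(e^{W_n}-e^{W_{n-1}})_+$. The total downward variation of $e^{W_n}$ is at most $\mathcal V$, because $W_n\ge W_{-1}$. If $W_n>W_{n-1}$, then $Z_n\ge e^{h+W_n}$. If $W_n<W_{n-1}$, then $Z_n\le e^{-h+W_n}$. Hence
$$\sum_nZ_n(W_n-W_{n-1})\ge(e^h-e^{-h})\mathcal V.\tag{10}$$

The set $K=\{S\le30\}$ has $\gamma_{v,0}(K)\ge1/2$. For $z'\in K$ and $\lambda\le1/2$, inequality (2) with $V=0$ gives $Z_n(z_\lambda)\le Z_n(z)+60\lambda/h$ for every $n$. The same bound passes to $R_n$, and by induction to $W_n$.

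Apply Lemma 1 to $\psi_n=W_n/(u+1)$ with $x'=0$. By (7), it gives $D_n\le O(\lambda_n)$. Now apply Lemma 2 to $\mathcal A_i$ within each epoch, and use (8). The left side of (10) has expectation at most $O(u\log L)$. Thus $\mathbb E\mathcal V=O(L^3)$.

When $\tau$ is finite,
$$\min\{Z_{n(\tau)},e^{u+1}\}\le e^{2h}(1+Z_{n(\sigma)})+e^h\sum_{n(\sigma)<n\le n(\tau)}(e^{W_n}-e^{W_{n-1}})_+.$$
An index $n$ occurs in the last sum only if $\sigma(U)<b_n\le\sigma(U+\zeta)$. Given $G$, this confines $U$ to an interval of length at most $\zeta$. The sum therefore has expectation at most $(\zeta/\eta)\mathbb E\mathcal V=O(1/\eta)$. This proves (9).

### Step 3. Approximate convexity

A subscript $z$ denotes evaluation at $G=z$. From now on put
$$\psi_n(z)=\mathbb P_U\{\sigma_z(U)<b_{n+1}\},\qquad\text{so that}\qquad\mathbb EZ_{n(\sigma)}=\mathbb E\sum_nZ_n(\psi_n-\psi_{n-1}).$$
Let $V=2+\log(1/\zeta)=O(\log L)$. We claim that for $n<n^*$, $z'\in K_{n^*}$ and $\lambda\le1/2$,
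$$\psi_n(z_\lambda)\le\psi_n(z)+\delta/\eta,\qquad\delta=2\lambda(V+1)+e^{1+b_{n+1}-b_{n^*}}.\tag{11}$$

Write $b^*=b_{n^*}$. Membership in $K_{n^*}$ gives $N_{z'}(t)\le e^{u+1-t}$ for all $t\le b^*$. Suppose that $U\ge u$ and $\sigma_z(U)\ge b_{n+1}$. For $b<b_{n+1}$, assumption (C) and inequality (2) give
$$\begin{aligned}
\bar N_{z_\lambda}(b)&\le\bar N_z(b-2\lambda V)+\frac{2\lambda}\zeta\int_{b-\zeta+V}^{b^*}N_{z'}(t)\,dt+N_{z'}(b^*)\\
&<e^{U-b}\big(e^{2\lambda V}+2\lambda+e^{1+b-b^*}\big)\le e^{U+\delta-b}.
\end{aligned}$$
The integral is read as zero if its range is empty. Thus $\sigma_{z_\lambda}(U+\delta)\ge b_{n+1}$. Since $\sigma$ is monotone in $U$, and $U$ has density at most $1/\eta$, (11) follows.

### Step 4. The one-sided constant

Fix $i$, $w\ge-h$ and $v=\pm v_i$. Suppose that $n$ and $n+1$ both lie in $\mathcal A_i$ and in epoch $k$. Let $n^*$ be the last index of that epoch. Put
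$$\beta=\beta_{k+1},\qquad x=x_{n+1},\qquad\kappa=\beta/\sqrt{x^2-\beta^2}\le\kappa_n.$$
Since $\kappa x/\sqrt{1+\kappa^2}=\beta$,
$$\int_{-\infty}^L\gamma_{v,x'}(K_{n^*})\phi(x')\,dx'\ge2\bar\Phi(\beta)-q\ge\bar\Phi(\beta)=\int_{\mathbb R}\Phi(-\kappa(x-x'))\phi(x')\,dx'.$$
So some $x'\le L$ satisfies $\gamma_{v,x'}(K_{n^*})\ge\Phi(-\kappa(x-x'))$.

Apply Lemma 1 with $a=\kappa(x-x')$, using (7) and (11). Because $\lambda a\le\kappa_n\Delta_n$, we get
$$D_n\le\phi(0)\kappa_n\Delta_n+\frac{\lambda_n}2+\frac{2\lambda_n(V+1)+e^{1+b_{n+1}-b_{n^*}}}\eta.\tag{12}$$
The exponential terms sum to $O(1)$ in each epoch. By (8), the first terms of (12) sum to at most $\phi(0)L'$, and all the others sum to $O(\log^2L/\eta)$. For $s=1$, Lemma 2 applied within each epoch gives
$$\mathbb EZ_{n(\sigma)}\le e^h\,\frac{\phi(0)L'}s+O\Big(\frac{\log^2L}\eta\Big).\tag{13}$$

### Step 5. The two-sided constant

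For $s=2$, Lemma 2 gives each sign $v=\pm v_i$ the weight $1/2$. We show that, at each $n$, at most one sign incurs the main term of (12).

Fix $i$ and $w$, and put $\omega=\log L$. Let $n_v$ be the largest $n\le\bar n$ with $\gamma_{v,x_n}(K_n)\ge\Phi(-\omega)$. It exists because $K_0=\mathbb R^d$. Put $n_0=\min\{n_{v_i},n_{-v_i}\}$.

*Suppose $n<n_0$.* For either sign $v$, use (11) with $n^*=n_{-v}$. Since $\gamma_{v,-x}=\gamma_{-v,x}$, Lemma 1 applies with $x'=-x_{n^*}$ and $a=\omega$. The main term of (12) is then replaced by $\phi(0)\omega\lambda_n$. These indices contribute $O(\log^2L/\eta)$ in total.

*Suppose $n\ge n_0$.* Take a sign $v$ with $n_v=n_0$. Since $\sigma(U)\le\tau(u+1)$, we have $\{\psi_n<1\}\subset K_{n+1}$. This set has $\gamma_{v,x_{n+1}}$-measure less than $\Phi(-\omega)$. By the last part of Lemma 1, for this sign (12) holds with $\phi(\omega)$ in place of $\phi(0)$. Its main terms sum to at most $\phi(\omega)L'=O(1)$. For the other sign, use (12) as it stands.

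Summed over both signs, the $D_n$ therefore total at most $\phi(0)L'+O(\log^2L/\eta)$. So (13) also holds for $s=2$.

Combining (6), (9) and (13) proves (5). ∎

## 6. Sharpness

### Proof of Theorem 1(c)

We use a variant of Lei's one-factor construction [8] that works at all levels in $[q/e,q]$ at once.

Fix an integer $K\ge1$ and $a\in(0,1)$. Put $z_k=kL/K$ and $t_k=z_k/a$. Let $Z,\epsilon_1,\epsilon_2,\dots$ be independent standard normals. Take $n$ nulls $aZ+\sqrt{1-a^2}\,\epsilon_i$. For each $k=1,\dots,K$, take $\lfloor n\bar\Phi(t_k)\rfloor$ non-nulls equal to $t_k+z_k-Z$. This is a standard model.

Let $r(t)$ be the fraction of p-values at most $s\bar\Phi(t)$, divided by $s\bar\Phi(t)$. Let $r_0(t)$ be its null part. BH at level $q'$ stops at the first $t$ with $r(t)\ge1/q'$, and there $\mathrm{FDP}=q'r_0(t)$.

Condition on $Z=z\in(z_{k-1},z_k)$. Let $n\to\infty$ and then $a\to0$, so that $n/m\to1$. Uniformly for $0\le t\le t_k+L$, the bounds on $\ell'$ give
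$$\log\frac{\bar\Phi\big((t\mp az)/\sqrt{1-a^2}\big)}{\bar\Phi(t)}=\pm atz-\frac{(at)^2}2+O(a).$$
By the Glivenko–Cantelli theorem, on this range
$$s^{-1}e^{atz-(at)^2/2}-o(1)\le r_0(t)\le e^{z^2/2}+o(1)<1/q.$$

For fixed $c>0$ we have $\bar\Phi(t_l)/\bar\Phi(t_l-c)\to0$. Groups $l<k$ lie a fixed distance below $t_l$. Hence the non-null part of $r$ tends to zero uniformly on $[0,t_k-1]$. Group $k$ makes it tend to infinity at $t=t_k+z_k-z$.

So for every $q'\in[q/e,q]$, BH stops in $[t_k-1,t_k+L]$, and
$$\inf_{q'}\mathrm{FDP}/q'\ge s^{-1}e^{z_kz-z_k^2/2}-o(1).$$
By Fatou's lemma, the lower limit of $\inf_{q'}\mathrm{FDR}(q')/q'$ is at least
$$\frac1s\sum_{k=1}^K\int_{z_{k-1}}^{z_k}\phi(z-z_k)\,dz=\frac Ks\Big(\Phi(L/K)-\frac12\Big).$$
As $K\to\infty$, this tends to $\phi(0)L/s\sim\mathcal L_s(q)$. ∎

### Proof of Theorem 3

*Upper bound.* We use Su's linking argument [13]. If $\mathrm{FDP}\ge x>q$, the Simes test of the true nulls rejects at level $q/x$. By Theorem 2,
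$$\mathrm{FDR}(q)\le q+\int_q^1\Big(\frac qx+C\Big(\frac qx\Big)^{5/4}\Big)dx\le q\log\frac1q+(1+4C)q.$$

*Lower bound.* Su [13] obtains a logarithmic loss with non-null p-values that are arbitrary functions of the nulls. We obtain it with jointly Gaussian statistics. Put
$$K=\lfloor1/(qu)\rfloor,\qquad n=K^2,\qquad B=2n,\qquad m=(n+K)B.$$
Take independent standard normals $\xi_1,\dots,\xi_n$, with p-values $Q_1,\dots,Q_n$. The nulls form $n$ blocks, block $a$ consisting of $B$ copies of $\xi_a$.

Define $c_k$ by $s\bar\Phi(c_k)=q(k+1)/(n+K)$. This is the BH cutoff at rank $(k+1)B$. For $l=1,\dots,K$, non-null group $l$ consists of the $B$ statistics
$$c_l+\delta(c_{l-1}\pm\xi_a),\qquad a=1,\dots,n,$$
with $\delta>0$. When $s=1$, use the minus sign twice.

For fixed $\xi$ and small $\delta$, every member of group $l$ passes the cutoffs at ranks above $(l+1)B$ and fails those below. At rank $(l+1)B$, the whole group passes if and only if $\min_aQ_a\ge ql/(n+K)$.

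For $1\le k\le K$, let $E_{a,k}$ be the event that
$$\frac{qk}{n+K}<Q_a<\frac{q(k+1)}{n+K}$$
and, for every $j$, the $j$th smallest of the other $Q$'s exceeds $q(K+1+j)/(n+K)$. These events are disjoint. Since $K+1+j\le j(K+2)$, the Simes identity for independent p-values gives
$$\mathbb P(E_{a,k})\ge\frac q{n+K}\big(1-q(K+2)\big).$$

On $E_{a,k}$, for small $\delta$, block $a$ and groups $1,\dots,k$ supply exactly $(k+1)B$ passing p-values at rank $(k+1)B$. No larger rank qualifies. Up to rank $(K+1)B$, no other block passes, and each group $l>k$ is at least one member short at its own rank. Beyond that rank, $j$ other blocks can pass only at ranks above $(K+1+j)B$.

Hence $\mathrm{FDP}=1/(k+1)$ on $E_{a,k}$. By Fatou's lemma,
$$\liminf_{\delta\to0}\mathrm{FDR}(q)\ge\frac{nq\,(1-q(K+2))}{n+K}\sum_{k=1}^K\frac1{k+1}=(1-o(1))\,q\log\frac1q.\qquad∎$$
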